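\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{A short proof of the pole dynamics and blowup of two--soliton solutions of the modified KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\eps{\varepsilon}
\def\sech{\mathop{\rm sech}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}

\begin{document}
\maketitle

\noindent{\bf Abstract.}\, Bona, Vento and Weissler described the motion of the complex poles of the two--soliton solutions of
$$u_t+6u^2u_x+u_{xxx}=0,$$
and deduced that each of these solutions has a complex translate which blows up in finite time. Both results are derived here from one elementary lemma, which attaches to each pole a complex number obeying a scalar autonomous differential equation. The argument also shows exactly which translates blow up, and where and when they do so.

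\section{Introduction}

This note concerns complex--valued solutions of the modified Korteweg--de Vries equation
\begin{equation}\label{mkdv}
u_t+6u^2u_x+u_{xxx}=0.
\end{equation}
A two--soliton solution $u$ with wave numbers $0<k_1<k_2$ is meromorphic in $x$. Its restriction to a horizontal line in the complex plane is a smooth, exponentially decaying solution of \eqref{mkdv} until a pole reaches that line.

Kruskal \cite{Kr} proposed following the poles of interacting solitons, and Thickstun \cite{Thi} did so for two KdV--solitons with commensurable wave numbers (see also \cite{DS}). Bona and Weissler \cite{BW} used the motion of these poles to produce blowup for the complex KdV--equation, a phenomenon exhibited earlier by Birnir \cite{Bir}. The corresponding theory for \eqref{mkdv} is due to Bona, Vento and Weissler \cite{BVW}. For all $k_1<k_2$, and for solitons of like or unlike sign, they found that the poles are simple, travel on analytic curves, and separate for large $|t|$ into the poles of two shifted solitons. They determined when and how poles collide, showed that there are poles which move vertically, and concluded that the solution blows up on a suitable horizontal line.

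If one wants only some example of blowup for \eqref{mkdv}, the quickest is the soliton $k\sech(kx-k^3t)$ with complex $k$, studied by Alejo and Mu\~noz \cite{AM} (for KdV, see \cite{Li,SYZ}). That example gives no information about the real two--solitons or their translates. For these, the only proof known to us is the original one. It uses eliminations to locate multiple zeros, a degree count and an approximation by rational ratios $k_2/k_1$ to account for all the poles, and a four--case calculation at the collisions. Vertical motion is obtained from trigonometric identities and a division into parity cases, some of which are referred to \cite{BW}.

Our purpose is to replace these separate arguments by one. Each pole carries a label $\zeta$, in terms of which its motion is
$$x'=k_1^2+k_2^2-\zeta^2,\qquad \zeta'=\tfrac12(\zeta^2-k_1^2)(\zeta^2-k_2^2).$$
The four rest points $\pm k_1,\pm k_2$ give the four asymptotic families of poles. Collisions occur at $\zeta=0$ and $\zeta=\infty$, and the vertical velocity is $-\Im\zeta^2$. Blowup reduces to asking whether two circles meet. Both signs and all ratios $k_2/k_1$ are treated together, and no result of \cite{BVW} or \cite{BW} is assumed. Theorems \ref{asympt} and \ref{collision} contain the theorems with the same numbers in the arXiv version of \cite{BVW}, while Theorems \ref{vertical} and \ref{blowup} sharpen the conclusions of its Sections 6 and 7. A reader interested only in blowup may pass from the paragraph after Definition \ref{exc} to Section \ref{secblow}.

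Several ingredients are borrowed. The verification in Section \ref{sectwo} is Hirota's \cite{Hi}. The difference of two solutions of Riccati equations, used in Lemma \ref{key}, is familiar as the denominator in the superposition formula of Wahlquist and Estabrook \cite{WE}. The factors $\tau_\pm$ and the moving frames appear in \cite{BVW}, as do identities relating the moduli of the exponentials to the height of a pole; our circles are a geometric counterpart of those identities. Treating moduli and arguments separately is customary in the study of amoebas of plane curves. We have not seen the label $\zeta$ used to describe the poles, although we know \cite{Thi} and \cite{BW} only through the accounts in \cite{DS} and \cite{BVW}.

\section{A factored form of the two--soliton solutions}\label{sectwo}

Fix $0<k_1<k_2$ and $\sigma\in\{1,-1\}$. Throughout, $x=X+iY$ is complex and $t$ is real. Set
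$$f_j=\exp(-k_jx+k_j^3t),\qquad \gamma=\frac{k_2+k_1}{k_2-k_1},\qquad
u=-2\,\partial_x\arctan\Big(\gamma\,\frac{\sigma f_1+f_2}{1-\sigma f_1f_2}\Big).$$
For $\sigma=\pm1$ this is the solution $u^\pm$ of \cite{BVW}. Multiplying $f_1$ and $f_2$ by positive constants amounts to a real translation of $(x,t)$, so no phase parameters are needed. With
$$h_1=-i\sigma f_1,\qquad h_2=if_2,\qquad \tau_\eps=1-h_1h_2+\eps\gamma(h_2-h_1)\quad(\eps=\pm1),$$
the logarithmic form of the arctangent gives
\begin{equation}\label{ulog}
u=i\,\partial_x\log(\tau_+/\tau_-).
\end{equation}
The following facts are classical. A proof is included for completeness.

\begin{proposition}\label{basic}
The function $u$ solves \eqref{mkdv} wherever $\tau_+\tau_-\ne0$, and $u(-x,-t)=u(x,t)$. Moreover, $u$ and each of its $x$--derivatives are $O(e^{-k_1|X|})$ as $|X|\to\infty$, uniformly for $Y\in\R$ and bounded $t$.
\end{proposition}

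\begin{proof}
Write $D_x^mD_t^n\,a\cdot b=\partial_y^m\partial_s^n\,[a(x+y,t+s)b(x-y,t-s)]_{y=s=0}$, and put $A=1-h_1h_2$ and $B=\gamma(h_2-h_1)$. Both $D_x^2A\cdot A$ and $D_x^2B\cdot B$ equal $-2(k_1+k_2)^2h_1h_2$, so $D_x^2\tau_+\cdot\tau_-=0$. The quotient of a term of $B$ by a term of $A$ is a multiple of some $h_j^{\pm1}$, which is annihilated by $\partial_t+\partial_x^3$. Hence $(D_t+D_x^3)\tau_+\cdot\tau_-=2(D_t+D_x^3)B\cdot A=0$. In terms of $\phi=\log(\tau_+/\tau_-)$ and $\rho=\log(\tau_+\tau_-)$, these two identities read
$$\rho_{xx}+\phi_x^2=0,\qquad \phi_t+\phi_{xxx}+3\phi_x\rho_{xx}+\phi_x^3=0.$$
Thus $\phi_t+\phi_{xxx}-2\phi_x^3=0$, and $u=i\phi_x$ solves \eqref{mkdv}.

The map $(x,t)\mapsto(-x,-t)$ replaces $h_j$ by $-1/h_j$, and hence $\tau_+/\tau_-$ by its reciprocal. This gives the symmetry. As $X\to+\infty$ we have $\tau_\pm=1+O(e^{-k_1X})$, so the decay follows from Cauchy's estimates and the symmetry.
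\end{proof}

\section{Labeling the singularities in the complex plane}

By \eqref{ulog}, every singularity of $u$ is a zero of $\tau_+$ or of $\tau_-$. The rest of the paper is based on the following description of these zeros. Let $\Omega$ be the Riemann sphere with the four points $\pm k_1,\pm k_2$ removed.

\begin{lemma}\label{key}
One has $\tau_\eps(x,t)=0$ if and only if there is a $\zeta\in\Omega$, called the label of the zero, such that
\begin{equation}\label{label}
\eps h_j(x,t)=\frac{\zeta-k_j}{\zeta+k_j},\qquad j=1,2.
\end{equation}
If $\zeta\neq\infty$, the zero is simple in $x$, and the nearby zeros of $\tau_\eps$ form an analytic curve $x(t)$ along which
\begin{equation}\label{ode}
x'=k_1^2+k_2^2-\zeta^2,\qquad \zeta'=\tfrac12(\zeta^2-k_1^2)(\zeta^2-k_2^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z_j=k_j(1+\eps h_j)/(1-\eps h_j)$. This function takes values in the sphere and omits $\pm k_j$. The identity
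$$(k_2-k_1)\tau_\eps=k_2(1-\eps h_1)(1+\eps h_2)-k_1(1+\eps h_1)(1-\eps h_2)$$
shows that $\tau_\eps=0$ exactly when $Z_1$ and $Z_2$ have a common value $\zeta$, which is \eqref{label}. It also shows that, where $Z_1$ and $Z_2$ are finite, $\tau_\eps$ is $Z_2-Z_1$ times a nonvanishing analytic function. Now
$$\partial_xZ_j=\tfrac12(k_j^2-Z_j^2),\qquad \partial_tZ_j=-k_j^2\,\partial_xZ_j.$$
At a zero with finite label, therefore,
$$\partial_x(Z_2-Z_1)=\tfrac12(k_2^2-k_1^2)\neq0,\qquad
\partial_t(Z_2-Z_1)=-\tfrac12(k_2^2-k_1^2)(k_1^2+k_2^2-\zeta^2).$$
The implicit function theorem gives the curve and the formula for $x'$. Finally, $\zeta'=(x'-k_1^2)\,\partial_xZ_1$, which is the second formula.
\end{proof}

The moduli in \eqref{label} involve only $(X,t)$, and the arguments involve only $Y$. Equality of the moduli says that
\begin{equation}\label{moduli}
X-k_j^2t=\ell_j(\zeta):=\frac1{k_j}\log\Big|\frac{\zeta+k_j}{\zeta-k_j}\Big|,\qquad j=1,2.
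\end{equation}
For every $\zeta\in\Omega$ this linear system has exactly one solution $(X,t)$, and
\begin{equation}\label{time}
t=T(\zeta):=\frac{\ell_1(\zeta)-\ell_2(\zeta)}{k_2^2-k_1^2}.
\end{equation}
To compare arguments, put $C_j=\cos k_jY$ and $S_j=\sin k_jY$, and note that
\begin{equation}\label{args}
\begin{gathered}
h_1=-\sigma|h_1|(S_1+iC_1),\qquad h_2=|h_2|(S_2+iC_2),\\
\frac{\zeta-k_j}{\zeta+k_j}=\frac{|\zeta|^2-k_j^2+2ik_j\Im\zeta}{|\zeta+k_j|^2}\qquad(\zeta\ne\infty).
\end{gathered}
\end{equation}

\begin{definition}\label{exc}
A height $Y$ is {\rm special} if $C_1=C_2=0$. A point $(x,t)$ is {\rm exceptional} if $h_1=h_2=\pm1$ there. The {\rm exceptional case} is that in which such points exist.
\end{definition}

By \eqref{args}, a zero lies at a special height if and only if its label is in $\R\cup\{\infty\}$. The exceptional points are precisely the common zeros of $\tau_+$ and $\tau_-$, since these are given by $h_1h_2=1$ and $h_1=h_2$. By \eqref{label} they are also precisely the zeros with label $0$ or $\infty$, one factor having each of the two labels. Hence, by Lemma \ref{key} and \eqref{ulog}, \emph{every non--exceptional zero of $\tau_\eps$ is a simple pole of $u$, with residue $i\eps$.}

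The next lemma shows that our exceptional case is that of \cite{BVW}. When $k_2/k_1$ is rational, write it as $p_2/p_1$ with coprime positive integers $p_1,p_2$, and let $\lambda=p_1/k_1=p_2/k_2$.

\begin{lemma}\label{arith}
Special heights exist if and only if $k_2/k_1$ is rational with $p_1$ and $p_2$ odd. They are then the odd multiples of $\lambda\pi/2$. Exceptional points exist if and only if, in addition, $4$ divides $p_2+\sigma p_1$. They are then the points $(iY,0)$ with $Y$ special.
\end{lemma}

\begin{proof}
The height $Y$ is special when both numbers $2k_jY/\pi$ are odd integers. As their ratio is $k_2/k_1$, this means that they equal $np_j$ with $n,p_1,p_2$ odd, and then $Y=n\lambda\pi/2$. Next, $|h_1|=|h_2|=1$ means $X=t=0$. So by \eqref{args}, a point is exceptional when $X=t=0$, $Y$ is special and $S_2=-\sigma S_1$. The last condition is $np_2\equiv-\sigma np_1\pmod 4$.
\end{proof}

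\begin{proposition}\label{curves}
Outside the exceptional case, each pole lies on a unique analytic curve of poles $x:\R\to\C$. In the exceptional case, the same holds on each of the half--lines $t<0$ and $t>0$.
\end{proposition}

\begin{proof}
Continue the curve of Lemma \ref{key} as far as possible with finite label, and suppose its interval of definition has a finite endpoint $t_1$. As $t\to t_1$, the solution $\zeta$ of the polynomial equation in \eqref{ode} either has a finite limit or tends to $\infty$. In the first case $x(t)$ converges by \eqref{ode}, and Lemma \ref{key} continues the curve past $t_1$, a contradiction. In the second case $\eps h_1$ and $\eps h_2$ tend to $1$. Then $e^{-k_1x(t)}$ has a nonzero limit, so the continuous function $x(t)$ converges. The limit point is exceptional, and in particular $t_1=0$.
\end{proof}

\section{Behavior of the poles for large time}

The phase shifts of the two solitons are expressed by the numbers
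$$\delta_1=\frac{1}{k_1}\log\gamma,\qquad \delta_2=-\frac{1}{k_2}\log\gamma.$$

\begin{theorem}\label{asympt}
For each $j\in\{1,2\}$ and each odd integer $m$, there is exactly one curve of poles with
$$x(t)=k_j^2t+\delta_j+\frac{m\pi i}{2k_j}+o(1)\qquad\text{as }t\to-\infty,$$
and exactly one with
$$x(t)=k_j^2t-\delta_j-\frac{m\pi i}{2k_j}+o(1)\qquad\text{as }t\to+\infty.$$
Every curve of poles has one of these forms at each infinite end of its interval of definition.
\end{theorem}

\begin{proof}
Since $u(-x,-t)=u(x,t)$, we need only let $t\to-\infty$. In the frame $z=x-k_j^2t$ one has $h_j^2=-e^{-2k_jz}$. Let $E_j(z)=1+e^{-2k_j(z-\delta_j)}$, so that
$$E_1=1-\gamma^2h_1^2,\qquad E_2=1-\gamma^{-2}h_2^2.$$
The zeros of $E_j$ are the points $\delta_j+m\pi i/(2k_j)$ with $m$ odd, and they are simple.

The function $T$ in \eqref{time} is continuous on $\Omega$. It tends to $+\infty$ at $k_1$ and $-k_2$, and to $-\infty$ at $k_2$ and $-k_1$. Since the sphere is compact and $T(\zeta(t))=t$, the label of any curve of poles tends either to $k_2$ or to $-k_1$. By \eqref{label}, either $\eps h_1\to1/\gamma$ or $\eps h_2\to-\gamma$. Thus $E_j(z(t))\to0$ for $j=1$ or $j=2$, and the continuous function $z(t)$ converges to a zero of $E_j$. This proves the last assertion.

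Conversely, $\tau_+\tau_-=(1-h_1h_2)^2-\gamma^2(h_2-h_1)^2$. In the first frame $h_2\to0$, so $\tau_+\tau_-\to E_1$. In the second frame $h_1\to\infty$, so $-\tau_+\tau_-/(\gamma h_1)^2\to E_2$. Both limits are locally uniform in $z$. By Hurwitz's theorem, any sufficiently small disc about a zero of $E_j$ contains exactly one pole for all large $-t$. This gives existence and uniqueness.
\end{proof}

\section{The collision of poles in the exceptional case}

\begin{theorem}\label{collision}
Let $(x_*,0)$ be an exceptional point. As $t\to0$ from either side, exactly four poles tend to $x_*$. One of them satisfies
$$\frac{x(t)-x_*}{t}\to k_1^2+k_2^2,$$
and the other three satisfy
$$\frac{(x(t)-x_*)^3}{t}\to-12.$$
The point $x_*$ is itself a simple pole of $u(\cdot,0)$, with residue $\pm2i$.
\end{theorem}

\begin{proof}
By Lemma \ref{key}, the factor with label $0$ has a simple zero which passes through $x_*$ with velocity $k_1^2+k_2^2$. For the factor $\tau_\eps$ with label $\infty$, put $w=x-x_*$ and $s=1/\zeta$. Then $\eps h_j=e^{-k_j(w-k_j^2t)}$, so by \eqref{label} the zeros near $(x_*,0)$ are parametrized by small $s$ through
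$$w-k_j^2t=\frac1{k_j}\log\frac{1+k_js}{1-k_js}=2s+\tfrac23k_j^2s^3+O(s^5),\qquad j=1,2.$$
Solving these two equations gives $t$ and $w$ as analytic functions of $s$, with
$$t=-\tfrac23s^3+O(s^5),\qquad w=2s+O(s^3).$$
Each small $t\ne0$ thus yields exactly three zeros near $x_*$, and $w^3/t\to-12$ for each. They are simple by Lemma \ref{key}, so $\tau_\eps(\cdot,0)$ has a triple zero at $x_*$ by Hurwitz's theorem. The residue of $u(\cdot,0)$ is $i\eps(3-1)$ by \eqref{ulog}.
\end{proof}

In particular, all the poles of $u(\cdot,t)$ are simple, for every $t$.

\section{Vertical and horizontal motion of the poles}

\begin{theorem}\label{vertical}
At a non--exceptional zero of $\tau_\eps$, the vertical velocity $\Im x'$ has the sign of $\eps(k_1^2t-X)\cos k_2Y$. It vanishes if and only if $Y$ is special or $X=t=0$. For each $t\neq0$ there are exactly two poles at each special height.
\end{theorem}

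\begin{proof}
By \eqref{ode}, $\Im x'=-2\Re\zeta\,\Im\zeta$. By \eqref{moduli}, $\Re\zeta$ has the sign of $X-k_j^2t$ for both values of $j$, so it vanishes exactly when $X=t=0$. By \eqref{args}, $\Im\zeta$ has the sign of $\eps C_2$, and it vanishes exactly when $Y$ is special.

At a special height, $h_1$ and $h_2$ are real, with signs independent of $(X,t)$. The points $\pm k_1,\pm k_2$ cut $\R\cup\{\infty\}$ into four arcs. The product of the two fractions in \eqref{label} alternates in sign from arc to arc, so it has the sign of $h_1h_2$ on exactly two of them. Each $\zeta$ in these two arcs labels exactly one zero at the given height, since the signs determine $\eps$ and \eqref{moduli} determines $(X,t)$. Finally, $T$ maps each arc bijectively onto $\R$, because it is infinite at the endpoints and its derivative $2/[(\zeta^2-k_1^2)(\zeta^2-k_2^2)]$ has constant sign on the arc.
\end{proof}

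Thus for $t\ne0$ every pole has nonzero vertical velocity, apart from two on each special line. This includes the exceptional case, where the statement is mentioned in \cite{BVW} without proof.

\section{Blowup in finite time}\label{secblow}

For fixed $Y$, consider the function
$$U(X,t)=u(X+iY,t),\qquad (X,t)\in\R^2.$$
By Proposition \ref{basic}, it is a smooth solution of \eqref{mkdv} away from its singular points, and it decays exponentially, with all its $X$--derivatives, as $|X|\to\infty$. The special heights carry poles at all times, so they are left aside.

\begin{theorem}\label{blowup}
Suppose $Y$ is not special. Then $U$ has a singular point if and only if
\begin{equation}\label{crit}
0<-\sigma(k_1^2+k_2^2)\cos k_1Y\cos k_2Y\le 2k_1k_2\,(1+\sigma\sin k_1Y\sin k_2Y).
\end{equation}
In that event its singular set is $\{(X_0,t_0),(-X_0,-t_0)\}$ for some $X_0\in\R$ and $t_0\ge0$, and
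$$\|U(\cdot,t)\|_{L^p(\R)}\to\infty\quad\text{as }t\to\pm t_0,\qquad 1\le p\le\infty.$$
For every $0<k_1<k_2$ and either sign $\sigma$, condition \eqref{crit} holds on a nonempty open interval of non--special heights.
\end{theorem}

\begin{proof}
Since $Y$ is not special, every zero of $\tau_\pm$ at height $Y$ has a finite, non--real label and is a simple pole of $u$. For any $\zeta\in\C\setminus\R$, exactly one point $(X,t)$ makes the moduli in \eqref{label} agree. It remains to find those $\zeta$ for which the arguments agree for some $\eps$. By \eqref{args}, the conditions are
\begin{equation}\label{circles}
-\sigma C_1C_2>0\qquad\text{and}\qquad |\zeta|^2-k_j^2=2k_j\frac{S_j}{C_j}\Im\zeta,\quad j=1,2.
\end{equation}
Indeed, the first says that one choice of $\eps$ gives both $\Im(\eps h_1)$ and $\Im(\eps h_2)$ the sign of $\Im\zeta$, and the others equate the cotangents of the arguments.

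The $j$th equation in \eqref{circles} describes the circle through $\pm k_j$ with center $im_j$ and radius $r_j$, where
$$m_j=k_jS_j/C_j,\qquad r_j=k_j/|C_j|.$$
The two circles have no real point in common, and both enclose the origin. They therefore meet if and only if $(r_1-r_2)^2\le(m_1-m_2)^2$. Since $r_j^2-m_j^2=k_j^2$, this inequality is
$$k_1^2+k_2^2\le2(r_1r_2-m_1m_2),$$
and multiplying by $|C_1C_2|=-\sigma C_1C_2$ gives \eqref{crit}.

Both centers are on the imaginary axis, so the intersection has the form $\{\zeta,-\bar\zeta\}$. As $\ell_j(-\bar\zeta)=-\ell_j(\zeta)$, the singular points given by \eqref{moduli} are $\pm(X_0,t_0)$. The function $U(\cdot,\pm t_0)$ has a simple pole at $\pm X_0$. By Fatou's lemma, the integral of $|U(\cdot,t)|$ over the unit interval centered there tends to infinity as $t\to\pm t_0$, and hence so does every $L^p$--norm.

Finally, at $Y=\pi/(2k_2)$ we have $C_1>0$ and $0<S_1<1$, while $C_2$ vanishes and changes sign. So the right member of \eqref{crit} is positive there, and the middle member passes through zero with a change of sign. Thus \eqref{crit} holds, with $C_1\neq0$, on an open interval on one side of $\pi/(2k_2)$.
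\end{proof}

Under \eqref{crit}, the function $U(\cdot,t_1)$ is, for any $t_1<-t_0$, a smooth and exponentially decaying initial datum, and the solution $U$ issuing from it blows up after time $-t_0-t_1$. The last assertion of the theorem therefore gives the blowup result of \cite{BVW} for every two--soliton. As observed there, taking real and imaginary parts gives blowup for a real dispersive system. Writing $U=v+iw$, the system is
\begin{align*}
v_t+v_{XXX}+2(v^3-3vw^2)_X&=0,\\
w_t+w_{XXX}+2(3v^2w-w^3)_X&=0.
\end{align*}

For an example, take $k_1=1$, $k_2=3$, $\sigma=1$ and $Y=\pi/4$. The circles are $|\zeta|^2-1=2\Im\zeta$ and $|\zeta|^2-9=-6\Im\zeta$, and they meet at $\zeta=\pm\sqrt2+i$. By \eqref{moduli}, the solution $u(X+i\pi/4,t)$ is smooth for $0\le t<t_0$ and blows up at
$$t_0=\tfrac1{12}\log(1+\sqrt2),\qquad X_0=\tfrac{13}{12}\log(1+\sqrt2).$$

\begin{thebibliography}{99}

\bibitem{AM} M.A. Alejo and C. Mu\~noz, Dynamics of complex--valued modified KdV solitons with applications to the stability of breathers, {\it Anal. PDE} {\bf 8} (2015), 629--674.

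\bibitem{Bir} B. Birnir, An example of blow--up, for the complex KdV equation and existence beyond the blow--up, {\it SIAM J. Appl. Math.} {\bf 47} (1987), 710--725.

\bibitem{BVW} J.L. Bona, S. Vento and F.B. Weissler, Singularity formation and blowup of complex--valued solutions of the modified KdV equation, arXiv:1201.0442 (2012).

\bibitem{BW} J.L. Bona and F.B. Weissler, Pole dynamics of interacting solitons and blowup of complex--valued solutions of KdV, {\it Nonlinearity} {\bf 22} (2009), 311--349.

\bibitem{DS} B. Deconinck and H. Segur, Pole dynamics for elliptic solutions of the Korteweg--de Vries equation, arXiv:solv-int/9904001 (1999).

\bibitem{Hi} R. Hirota, Exact solution of the modified Korteweg--de Vries equation for multiple collisions of solitons, {\it J. Phys. Soc. Japan} {\bf 33} (1972), 1456--1458.

\bibitem{Kr} M.D. Kruskal, The Korteweg--de Vries equation and related evolution equations, in {\it Nonlinear Wave Motion}, Lectures in Appl. Math. {\bf 15}, Amer. Math. Soc., 1974, 61--83.

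\bibitem{Li} Y.C. Li, Simple explicit formulae for finite time blow up solutions to the complex KdV equation, {\it Chaos Solitons Fractals} {\bf 39} (2009), 369--372.

\bibitem{SYZ} Y.-Y. Sun, J.-M. Yuan and D.-J. Zhang, Solutions to the complex Korteweg--de Vries equation: blow--up solutions and non--singular solutions, arXiv:1305.3076 (2013).

\bibitem{Thi} W.R. Thickstun, A system of particles equivalent to solitons, {\it J. Math. Anal. Appl.} {\bf 55} (1976), 335--346.

\bibitem{WE} H.D. Wahlquist and F.B. Estabrook, B\"acklund transformation for solutions of the Korteweg--de Vries equation, {\it Phys. Rev. Lett.} {\bf 31} (1973), 1386--1390.

\end{thebibliography}

\end{document}
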